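\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathcal A}
\newcommand{\FS}{\mathrm{FS}}

\title[A finite Lu--Tian correspondence and rigidity]{A finite Lu--Tian correspondence and rigidity on Sasakian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $X$ be a compact Sasakian manifold of dimension $2n+1$. Palmieri and Shen showed that the logarithmic term of its Szeg\H o kernel vanishes to infinite order over an open set exactly when all the Bergman coefficients $a_j(g^T)$, $j\ge n+1$, vanish there. We show that finitely many of these equations suffice, with a bound depending only on $n$. We then solve them in the presence of symmetry, in every dimension and with no smallness assumption. The conjecture of Lu and Tian on $\CP^n$ holds for metrics invariant under one non-resonant circle action, in particular for all toric metrics. The logarithmic term never vanishes if $X$ is toric and irregular, or has finitely many closed Reeb orbits. Ramadanov's conjecture holds for complete Reinhardt domains. Without symmetry, the conjecture of Lu and Tian remains open.
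\end{abstract}
\maketitle

\section{Introduction}

For a positive Hermitian line bundle $(L,h)$ over a compact complex $n$-fold $M$, the Bergman functions of $L^k$ and of $L^k\otimes K_M$ have expansions in the $C^\infty$ topology,
\begin{equation}\label{TYZ}
B_k\sim\pi^{-n}\sum_{j\ge0}a_jk^{n-j},\qquad B^E_k\sim\pi^{-n}\sum_{j\ge0}a^E_jk^{n-j}.
\end{equation}
Here $a_0=a_0^E=1$, $a_1$ is half the scalar curvature, and $a_j$, $a_j^E$ are universal combinations of complete contractions of tensors $\nabla^{p_1}R\otimes\dots\otimes\nabla^{p_s}R$ with $\sum(p_i+2)=2j$ \cite{Zel,Cat,Lu,MM}. Following \cite{EXX2}, we call a K\"ahler metric \emph{logarithmically flat} if $a_j=0$ for all $j\ge n+1$. Lu and Tian \cite{LT} found that this condition is necessary for the Szeg\H o kernel of the circle bundle to have no logarithmic term. It is also sufficient \cite{PS,EXX2}. This paper shortens this infinite system of equations and studies its solutions.

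\subsection{The correspondence}
Let $(X,\eta,T)$ be a compact connected Sasakian manifold of dimension $2n+1$, with transverse metric $g^T$. Let $\Pi$ be its Szeg\H o projection for the volume form $dV_\eta=\frac{2^{-n}}{n!}\eta\wedge(d\eta)^n$. Palmieri and Shen identified the Toeplitz coefficients of the Reeb field with the $a_j(g^T)/(2\pi^{n+1})$. They deduced that the logarithmic term of $\Pi$ vanishes to infinite order over an open set $W$ if and only if $g^T$ is logarithmically flat on $W$. They proved the same for $(n,0)$-forms on complete Sasakian manifolds, with $a_j^E$ in place of $a_j$ \cite[Thms.~1--3]{PS}.

\begin{introthm}[Finitely many coefficients]\label{thm:finite}
For every $n$ there is an integer $N(n)$ with the following property. For every $X$ as above and every open $W\subset X$, the logarithmic term of $\Pi$ vanishes to infinite order over $W$ if and only if
\[
a_{n+1}(g^T)=\dots=a_{N(n)}(g^T)=0\quad\text{on }W .
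\]
In that case $g^T$ is real analytic on $W$. The same holds for $(n,0)$-forms on complete Sasakian manifolds, with the coefficients $a_j^E$.
\end{introthm}

For functions and $n=1$ this is \cite[Cor.~7.6]{PS}, where $a_2$ and $a_3$ suffice. Lu and Shi \cite{LS} use finitely many $a_j^E$ in a neighborhood of a fixed compact symmetric metric. Our bound is uniform over all germs of metrics, but it is not effective.

\subsection{The conjecture of Lu and Tian}
Lu and Tian conjectured that a logarithmically flat $\omega\in[\omega_{\FS}]$ on $\CP^n$ is the pull-back of $\omega_{\FS}$ by an automorphism. They proved this for $n=1$, and for $\omega$ close to $\omega_{\FS}$ \cite[Thms.~1.1, 1.2]{LT}. The later results \cite{LPZ}, \cite{LS} and \cite[Cor.~6.9]{PS} are also perturbative when $n\ge2$. We replace closeness by a single symmetry.

Call a circle action on $\CP^n$ \emph{non-resonant} if, in some affine chart, it has the form $z\mapsto(e^{\sqrt{-1}w_1\theta}z_1,\dots,e^{\sqrt{-1}w_n\theta}z_n)$, where all $w_i>0$ and
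\begin{equation}\label{NR}
w_i+w_l\ne\alpha\cdot w\qquad\text{for all }i,l\text{ and all }\alpha\in\mathbb N^n\text{ with }|\alpha|\ne2 .
\end{equation}

\begin{introthm}[Rigidity of projective space]\label{thm:LT}
Let $\omega\in[\omega_{\FS}]$ be a smooth K\"ahler form on $\CP^n$, invariant under a non-resonant circle action. If the Szeg\H o kernel of its circle bundle has no logarithmic term, then $\omega=F^*\omega_{\FS}$ for an automorphism $F$.
\end{introthm}

The action $z\mapsto e^{\sqrt{-1}\theta}z$ is non-resonant. Its invariant metrics depend on a function of $2n-1$ real variables and include all toric metrics. On $\CP^2$ every effective circle action is non-resonant, except those with homogeneous weights $(0,1,2)$ or $(0,1,3)$, up to order, sign and shift.

\subsection{Irregular and toric manifolds}
In dimension three, an irregular $X$ is never logarithmically flat \cite[Cor.~7.6]{PS}. Such an $X$ is toric, so the next theorem extends that statement to all dimensions.

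\begin{introthm}[Quasi-regularity]\label{thm:irr}
Suppose that a torus of automorphisms of $X$ contains the Reeb flow and has finitely many one-dimensional orbits. If the logarithmic term of $\Pi$ vanishes over $X$, then the Reeb flow is periodic. In particular, the logarithmic term does not vanish if $X$ is toric and irregular, or if $X$ has finitely many closed Reeb orbits.
\end{introthm}

In the toric case a terminating expansion \eqref{TYZ} has no remainder at all. It is therefore finite in the exact sense studied in \cite{LMZ}.

\begin{introthm}[Exact expansions and Reinhardt domains]\label{thm:toric}
\textup{(a)} Let $(M,L)$ be a polarized toric manifold with polytope $\Delta$, and let $h=e^{-\varphi}$ be torus invariant. If $a_j=0$ for all $j>J$, then
\[
B_k=\pi^{-n}\sum_{j\le J}a_jk^{n-j}\quad\text{for every }k\ge1,\qquad
e^{\varphi}=\sum_{\alpha\in\Delta\cap\mathbb Z^n}c_\alpha|z^\alpha|^2
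\]
with constants $c_\alpha$. The same holds with $a^E_j$ and $B^E_k$.

\textup{(b)} Let $\Omega\subset\C^{n+1}$ be a smoothly bounded, strictly pseudoconvex, complete Reinhardt domain. If the logarithmic coefficient of its Bergman kernel vanishes to infinite order at $\partial\Omega$, then $\Omega=\{\sum c_i|Z_i|^2<1\}$ with $c_i>0$.
\end{introthm}

Part (b) is Ramadanov's conjecture for these domains. In $\C^2$ it is due to Nakazawa \cite{Na}.

\subsection{Known results used, and what is new}
From \cite{PS} we take the correspondence and the device of realizing a germ of a potential on $\CP^n$. The correspondence for the Bergman kernel of a disc bundle is from \cite{EXX1}, and the ellipticity of $a_j$ goes back to \cite[Thm.~3.1]{LT}. We also use the Ritt--Raudenbush theorem \cite{Ko}, analytic regularity \cite{Mo}, the continuation of complex powers \cite{At,BG} and weighted Ehrhart polynomials \cite{BV}. Each is stated where it is applied. Deducing algebraicity from a terminating stationary phase expansion has a precedent in convex geometry \cite{KMY}.

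The main new step is Proposition~\ref{prop:rat}. At an attracting fixed point, logarithmic flatness makes the global Gram matrices exactly rational in $k$. The location of their poles is dictated by the geometry at infinity, while the sum of the poles is a curvature at the fixed point.

We do not prove the full conjecture of Lu and Tian. The symmetry is what splits the Gram matrix into finite blocks, and we have no substitute for it. We also do not know whether \eqref{NR}, or the hypothesis on orbits in Theorem~\ref{thm:irr}, can be dropped.

\subsection{Organization}
Section~\ref{sec:gram} treats Gram matrices. Sections~\ref{sec:finite}--\ref{sec:toric} prove the four theorems in order. Section~\ref{sec:ex} gives, for each $n\ge2$, compact Sasakian manifolds which are not locally homogeneous but have the same Toeplitz coefficients as the round sphere.

\subsection{Notation}
A potential $\varphi$ has K\"ahler form $\frac{\sqrt{-1}}2\partial\bar\partial\varphi$ and volume form $dV=\det\varphi''\,d\lambda$, where $d\lambda$ is Lebesgue measure. We put
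\[
P(z,k)=\sum_{j\ge0}a_j(z)k^{n-j}.
\]
Logarithmic flatness means that this formal series is a polynomial in $k$. For $\varphi_0=\log(1+|z|^2)$ it equals $P_0(k)=(k+1)\cdots(k+n)$.

\section{Gram matrices at a fixed point}\label{sec:gram}

Let $H$ be a compact group of diagonal unitary matrices, and let $\varphi=|z|^2+O(|z|^3)$ be a smooth $H$-invariant germ. A finite set $\A\subset\mathbb N^n$ is a \emph{block} if no monomial $z^\alpha$ with $\alpha\in\A$ has the same $H$-character as a monomial $z^\beta$ with $\beta\notin\A$. Let $Q_\A(k)$ be the matrix of the coefficients of $z^\alpha\bar z^\beta$, $\alpha,\beta\in\A$, in the Taylor series of $e^{k\varphi}P(z,k)$ at $0$.

\begin{lemma}[The formal inverse]\label{lem:inv}
For small $\varepsilon>0$, as $k\to\infty$ through the integers,
\[
Q_\A(k)\cdot\Big(\pi^{-n}\int_{|z|<\varepsilon}\bar z^\alpha z^\beta e^{-k\varphi}dV\Big)_{\alpha,\beta\in\A}\sim I .
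\]
If $\{0\}$ is a block, then also $\big(\sum_ja_j^E(0)k^{n-j}\big)\cdot\pi^{-n}\int_{|z|<\varepsilon}e^{-k\varphi}d\lambda\sim1$.
\end{lemma}
\begin{proof}
As in \cite[Lem.~4.2]{PS}, replace $\varphi$ by $\varphi_0+\kappa(|z|/r)(\varphi-\varphi_0)$, where $\kappa$ is a cut-off function equal to $1$ near $0$. The second term has $C^2$ norm $O(r)$. For small $r$ we thus obtain the weight of an $H$-invariant positive metric on $\mathcal O(1)\to\CP^n$. It has the same germ as $\varphi$ and is positive away from $0$.

The monomials in $\A$ are orthogonal to all other monomial sections of $\mathcal O(k)$. Hence the $\A\times\A$ block of Taylor coefficients of $e^{k\varphi}B_k$ is the inverse of their Gram matrix. The region $|z|\ge\varepsilon$ contributes an exponentially small amount to that matrix. Differentiating \eqref{TYZ} at $0$ gives the first claim. The second follows in the same way from $\mathcal O(k)\otimes K_{\CP^n}$.
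\end{proof}

\begin{lemma}[Analyticity]\label{lem:an}
If $a_j=0$ or $a_j^E=0$ on an open set, for some $j\ge1$, then the local potentials are real analytic there.
\end{lemma}
\begin{proof}
A contraction with two or more curvature factors involves at most $2j$ derivatives of $\varphi$. Therefore
\[
a_j=c_j\,g^{i_0\bar l_0}\cdots g^{i_j\bar l_j}\,\varphi_{i_0\dots i_j\bar l_0\dots\bar l_j}+\text{terms of order less than }2j+2 ,
\]
and likewise for $a_j^E$, with a constant $c_j^E$. Apply Lemma~\ref{lem:inv} to $\varphi=|z|^2+\delta|z_1|^{2j+2}$ and $\A=\{0\}$. To first order in $\delta$, the Gaussian integrals give
\[
a_j(0)=-j\,(j+1)!\,\delta,\qquad a_j^E(0)=(j+1)!\,\delta .
\]
So $c_j$ and $c_j^E$ are not zero. The equation is thus elliptic, and rational in the derivatives of $\varphi$. Smooth solutions of analytic elliptic equations are real analytic \cite{Mo}.
\end{proof}

\begin{proposition}[Rationality]\label{prop:rat}
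Let $\varphi$ be logarithmically flat, so that $Q_\A$ is a polynomial matrix. Let $Z$ be a real analytic manifold, and let $D:Z\to[0,\infty)$ be proper and real analytic, without critical points in $\{D>0\}$. Let $\nu$ be an $\A\times\A$ matrix of real analytic densities on $Z$. Suppose that $e^{-kD}\nu$ is integrable for large $k$, and that for small $s$
\[
m(s):=\int_{\{D<s\}}\nu=\Big(\pi^{-n}\int_{\{\varphi<s\}}\bar z^\alpha z^\beta\,dV\Big)_{\alpha,\beta\in\A}.
\]
Then $\int_Ze^{-kD}\nu=Q_\A(k)^{-1}$ whenever $\operatorname{Re}k$ is large.
\end{proposition}
\begin{proof}
The function $m$ is real analytic on $(0,\infty)$, since over this interval $D$ is a proper analytic submersion. By Lemma~\ref{lem:an} and the analytic Morse lemma, for small $s$ it is the integral of a fixed analytic function over the ball of radius $\sqrt s$ in $\R^{2n}$. So it is a convergent power series in $s$ near $0$.

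By Lemma~\ref{lem:inv}, $\det Q_\A\not\equiv0$, and along the integers
\[
k\int_0^\infty e^{-ks}m(s)\,ds=\int_Ze^{-kD}\nu=Q_\A(k)^{-1}+O(k^{-\infty}).
\]
The rational matrix $k^{-1}Q_\A(k)^{-1}$ vanishes at infinity, so it is the Laplace transform of an exponential polynomial $e(s)$. By Watson's lemma, $m$ and $e$ have the same Taylor series at $0$. Hence $m=e$ on $[0,\infty)$.
\end{proof}

\section{Finitely many coefficients: proof of Theorem~\ref{thm:finite}}\label{sec:finite}

Let $\mathcal R$ be the polynomial ring over $\C$ in the symbols $\partial^\alpha\bar\partial^\beta\varphi$, with its $2n$ commuting derivations. The Ritt--Raudenbush theorem states that every increasing chain of radical differential ideals of $\mathcal R$ is stationary \cite[Ch.~III]{Ko}.

For $N>n$, let $\mathcal I_N\subset\mathcal R$ consist of the elements which vanish identically on every smooth germ of a K\"ahler potential with $a_{n+1}=\dots=a_N=0$. These sets are ideals, they are radical and closed under the derivations, and they increase with $N$. So there is an $N$, depending only on $n$, such that $\mathcal I_j\subset\mathcal I_N$ for all $j>n$.

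In holomorphic coordinates, $a_j$ is a universal polynomial in the derivatives of $\varphi$ and in $1/\det\varphi''$. Thus $(\det\varphi'')^{e_j}a_j\in\mathcal R$ for some integer $e_j$. For $j>n$ this element lies in $\mathcal I_j$, hence in $\mathcal I_N$. Consequently $a_{n+1}=\dots=a_N=0$ on an open set implies that $a_j=0$ there for all $j>n$.

The same argument applies to the $a_j^E$, and we let $N(n)$ be the larger of the two bounds. The theorem now follows from \cite[Thms.~2, 3]{PS} and Lemma~\ref{lem:an}.\qed

\section{Projective space: proof of Theorem~\ref{thm:LT}}\label{sec:LT}

Let $H$ be the circle, and let $\varphi$ be the weight, in the chart $\C^n$, of the metric on $\mathcal O(1)$ with curvature $\omega$ and $\varphi(0)=0$. It is $H$-invariant and logarithmically flat, hence real analytic. Since all $w_i>0$, its Taylor series has no holomorphic terms. After a linear change of coordinates commuting with $H$, we have $\varphi=|z|^2+O(|z|^3)$.

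For $z\ne0$, the function $s\mapsto\varphi(e^{w_1s}z_1,\dots,e^{w_ns}z_n)$ is strictly convex and tends to $0$ as $s\to-\infty$, so its derivative is positive. Thus $\varphi$ is positive and has no critical point away from $0$. It is proper because $\varphi-\varphi_0$ is bounded. Proposition~\ref{prop:rat} gives, for every block,
\begin{equation}\label{gram}
Q_\A(k)^{-1}=G_\A(k):=\Big(\pi^{-n}\int_{\C^n}\bar z^\alpha z^\beta e^{-k\varphi}dV\Big)_{\alpha,\beta\in\A}.
\end{equation}

\begin{lemma}[The roots are integers]\label{lem:roots}
Every root of $\det Q_\A$ is an integer. The multiplicity of the integer $j$ equals $\dim\ker Q_\A(j)$, and is at most $d_j:=\#\{\alpha\in\A:|\alpha|>j\}$.
\end{lemma}
\begin{proof}
Use a partition of unity on $\CP^n$. In a chart where the hyperplane at infinity is $\{u=0\}$, the integrand in \eqref{gram} is $\bar u^{-|\alpha|}u^{-|\beta|}|u|^{2k}F$, with $F$ smooth, compactly supported and entire in $k$. Expand $F$ in $u$ and $\bar u$ by Taylor's formula. A term $\bar u^au^b$ survives integration over $\arg u$ only if $|\alpha|-a=|\beta|-b$. It then gives at most a simple pole, at $k=|\alpha|-a-1$.

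So $G_\A$ continues meromorphically to $\C$, with simple poles at integers only. The residue at $j$ has non-zero rows only where $|\alpha|>j$, so its rank is at most $d_j$. Now take the Smith normal form of $Q_\A$ at $j$. Since $Q_\A^{-1}$ has at most a simple pole, the diagonal entries are $1$ or $k-j$. The number of entries $k-j$ is at once the multiplicity of $j$, the dimension of $\ker Q_\A(j)$, and the rank of the residue.
\end{proof}

Let $Q^0_\A$ be the matrix belonging to $\varphi_0$. It is diagonal, with entries
\begin{equation}\label{Q0}
\frac1{\alpha!}\prod_{j=-n}^{|\alpha|-1}(k-j),\qquad\alpha\in\A .
\end{equation}

\begin{lemma}[The Fubini--Study roots are extremal]\label{lem:ext}
If $\det Q_\A/\det Q^0_\A=1+O(k^{-2})$, then $Q_\A(j)=0$ for all integers $j$ with $-n\le j<\min_{\alpha\in\A}|\alpha|$.
\end{lemma}
\begin{proof}
The two determinants have the same number of roots, with the same sum. By \eqref{Q0}, the roots of $\det Q_\A^0$ are the integers $j\ge-n$, each with the largest multiplicity $d_j$ allowed by Lemma~\ref{lem:roots}. Any other allowed collection of the same size is obtained by moving some roots below $-n$, and so has a smaller sum. Hence $\dim\ker Q_\A(j)=d_j$ for all $j\ge-n$. For $j<\min|\alpha|$ we have $d_j=\#\A$.
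\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LT}]
\emph{Step 1: the value at the fixed point.} For $\A=\{0\}$, the matrix $Q_\A(k)=P(0,k)$ is a monic polynomial of degree $n$. By Lemma~\ref{lem:roots} its roots are distinct negative integers. The integral \eqref{gram} converges for $\operatorname{Re}k>-1$, and at $k=0$ it equals $\pi^{-n}\operatorname{Vol}(\CP^n)=1/n!$. So the absolute values of the roots have product $n!$, which forces
\begin{equation}\label{step1}
P(0,k)=P_0(k).
\end{equation}

\emph{Step 2: the blocks.} By \eqref{NR}, $\A_2=\{|\alpha|=2\}$ is a block. So is $\A_1=\{|\alpha|=1\}$, since adding $w_1$ to a relation $w_i=\alpha\cdot w$ with $|\alpha|\ge2$ would contradict \eqref{NR}. Group the multi-indices with $|\alpha|\ge3$ into blocks $\A_3,\A_4,\dots$ according to the value of $\alpha\cdot w$, in increasing order. Every invariant monomial $z^\alpha\bar z^\beta$ has $\alpha$ and $\beta$ in one block. A product of two non-constant invariant monomials lies in a later block than either factor.

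\emph{Step 3: induction.} Put $\psi=\varphi-\varphi_0$ and $p=P-P_0$. Both vanish at $z=0$, and $p$ has degree at most $n-1$ in $k$. Let $\A=\A_i$, $i\ge1$, and assume that the Taylor coefficients of $\psi$ and $p$ vanish in all earlier blocks. Denote those in $\A$ by $\psi_\A$ and $p_\A(k)$. From $e^{k\varphi}P-e^{k\varphi_0}P_0=e^{k\varphi_0}(e^{k\psi}P-P_0)$ and Step~2 we get
\begin{equation}\label{diff}
Q_\A-Q_\A^0=kP_0(k)\,\psi_\A+p_\A(k).
\end{equation}
We use \eqref{Q0} to check the hypothesis of Lemma~\ref{lem:ext}.

If $i=1$, then $\psi_\A=0$ by our normalization, so $(Q_\A^0)^{-1}Q_\A=I+O(k^{-2})$. If $i\ge3$, the same estimate holds because $(Q^0_\A)^{-1}=O(k^{-n-3})$. If $i=2$, then
\[
\frac{\det Q_\A}{\det Q_\A^0}=1+\frac{\tau}{k}+O(k^{-2}),\qquad
\tau=\sum_{|\alpha|=2}\alpha!\,(\psi_\A)_{\alpha\alpha}=\frac12\sum_{a,b}\partial_a\bar\partial_a\partial_b\bar\partial_b\psi(0).
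\]
By Step~2, $\varphi$ has no cubic terms. Its scalar curvature at $0$ is therefore $-\sum\partial_a\bar\partial_a\partial_b\bar\partial_b\varphi(0)$, and similarly for $\varphi_0$. Thus $\tau$ is the difference of the values of $a_1$ at $0$ for $\varphi_0$ and $\varphi$, and $\tau=0$ by \eqref{step1}.

So Lemma~\ref{lem:ext} applies in all cases. For $i=1$, the matrix \eqref{diff} has degree at most $n-1$ and vanishes at $k=-n,\dots,0$. For $i\ge2$, it has degree at most $n+1$ and vanishes at the $n+2$ points $k=-n,\dots,1$. Hence it is zero, and comparing degrees gives $\psi_\A=0$ and $p_\A=0$.

By induction, $\psi$ has zero Taylor series at $0$. It is real analytic, so $\varphi=\varphi_0$.
\end{proof}

\section{Irregular manifolds: proof of Theorem~\ref{thm:irr}}\label{sec:irr}

Let $\mathbb T$ be the torus and $\mathfrak t$ its Lie algebra. A \emph{weight function} is a smooth CR function $f$ which transforms under a character of $\mathbb T$. Its \emph{frequency} $\lambda$ is given by $Tf=\sqrt{-1}\lambda f$. In BRT coordinates $(z,\vartheta)$ \cite[Lem.~2.5]{PS},
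\begin{equation}\label{weight}
f=F(z)\,e^{\lambda(\sqrt{-1}\vartheta-\varphi(z)/2)}\qquad\text{with $F$ holomorphic.}
\end{equation}
By \cite[Thm.~2]{PS}, $g^T$ is logarithmically flat. By Lemma~\ref{lem:an}, the weight functions and $dV_\eta$ are then real analytic in the BRT atlas. The manifold $X$ is CR embeddable \cite[Lem.~2.4]{PS}, and Fourier series under $\mathbb T$ converge in $C^\infty$. So the weight functions separate tangent vectors.

\emph{Step 1: an attracting orbit.} For $\zeta\in\mathfrak t$ put $\mu=\eta(\zeta)$. Since $d\mu=-\iota_\zeta d\eta$, a point is critical for $\mu$ exactly when $\zeta$ is parallel to $T$ there. There are finitely many isotropy algebras, so for generic $\zeta$ the critical set is the union of the one-dimensional orbits.

Transversally to such an orbit, $\mu$ is the Hamiltonian of a holomorphic Killing field with an isolated zero. It is therefore non-degenerate of even index. Since $X$ is connected and index one does not occur, there is only one orbit $O$ of local minima. Subtracting a multiple of $T$ from $\zeta$, we may assume that $\mu^{-1}(0)=O$. Fix $p\in O$, with isotropy group $H$. Then $\zeta$ vanishes at $p$, and its weights on $T^{1,0}_pX$ are non-zero and of one sign.

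\emph{Step 2: a global potential.} Choose a weight function $u$ with $u(p)=1$ and frequency $\lambda\ne0$. Applying \eqref{weight} at a maximum of $|u|$ shows that $\lambda>0$. On $Z=\{u\ne0\}$, the function $D=-\lambda^{-1}\log|u|^2$ is a transverse potential. It is proper and bounded below.

At a critical point of $D$, the form $du/u$ is purely imaginary and annihilates $T^{0,1}X$, so it equals $\sqrt{-1}\lambda\eta$. On the other hand $\zeta u=0$ everywhere, because $\zeta$ vanishes at $p$ and $u(p)\ne0$. Hence $\mu=0$ at that point. So all critical points of $D$ lie on $O$. It follows that $D\ge0$, that $D^{-1}(0)=O$, and that $Z$ deformation retracts onto $O$.

The character of $u$ is $\chi^m$, where $\chi:\mathbb T/H\to S^1$ is an isomorphism and $m\ge1$. Then $u$ has winding number $m$ on $O$, so it has an $m$-th root on $Z$. By \eqref{weight} and Riemann's extension theorem, this root is a weight function on $X$. We may thus assume $m=1$.

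\emph{Step 3: coordinates.} Choose weight functions $f_1,\dots,f_n$, with characters $\chi_i$ and frequencies $\lambda_i$, whose differentials are independent on $T_p^{1,0}X$. They vanish at $p$, because their $\zeta$-weights are not zero. Multiplying them by powers of $u$, we arrange that $\chi_i=\chi_l$ whenever these characters agree on $H$.

The functions $z_i=f_iu^{-\lambda_i/\lambda}$ are transverse holomorphic coordinates near $p$. The group $H$ acts diagonally on them, and $D=\varphi(z)$ with $\varphi$ invariant. After a linear change among the $f_i$ of equal character, $\varphi=|z|^2+O(|z|^3)$.

Call $i$ \emph{indecomposable} if $\chi_i|_H$ is not a product of two or more of the $\chi_l|_H$, repetitions allowed. Since the $\zeta$-weights have one sign, $\{0\}$ is a block, and every $\chi_l|_H$ is a product of indecomposable ones. For indecomposable $i$, the monomials $z_l$ with $\chi_l=\chi_i$ form a block $\A$. Let $d$ be their number.

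\emph{Step 4: the sum of the roots.} The Reeb flow identifies $Z$ with $\{u>0\}\times[0,2\pi/\lambda)$, and $\{u>0\}$ meets $O$ only at $p$. So for small $s$, the integral of a $T$-invariant function over $\{D<s\}$ is $2\pi/\lambda$ times its integral over $\{\varphi<s\}$. Proposition~\ref{prop:rat} gives
\[
P(0,k)^{-1}=c\int_X|u|^{2k/\lambda}dV_\eta,\qquad
Q_\A(k)^{-1}=c\Big(\int_X\bar f_af_b\,|u|^{2(k-\lambda_i)/\lambda}dV_\eta\Big)_{\chi_a=\chi_b=\chi_i},
\]
with $c=\lambda/(2\pi^{n+1})$. For a non-negative real analytic function $v\not\equiv0$ on a compact connected manifold, the distribution $v^s$ continues meromorphically in $s$, and its poles are rational \cite{At,BG}. Hence the roots of $P(0,k)$ lie in $\lambda\Q$, and those of $\det Q_\A$ lie in $\lambda_i+\lambda\Q$.

The roots of $P(0,k)$ have sum $-a_1(p)$, so $a_1(p)\in\lambda\Q$. By its definition, $Q_\A(k)=kP(0,k)I+O(k^{n-1})$. So $\det Q_\A$ has $d(n+1)$ roots, with sum $-d\,a_1(p)$. It follows that $d(n+1)\lambda_i\in\lambda\Q$.

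Every $\chi_l$ is a product of indecomposable characters and a power of $\chi$, so all $\lambda_l$ lie in $\lambda\Q$. Hence, for some $t>0$, the time-$t$ Reeb flow lies in the kernels of $\chi,\chi_1,\dots,\chi_n$. This isometry fixes $p$ and acts trivially on $T_pX$, so it is the identity.\qed

\section{Toric manifolds: proof of Theorem~\ref{thm:toric}}\label{sec:toric}

We treat the two versions together, and write $B_k$, $a_j$ and $P$ in both. On the open orbit put $x_i=\log|z_i|^2$. Then $\varphi=\varphi(x)$ differs from the support function $h_\Delta$ of $\Delta$ by a bounded function. Let
\[
\varrho=1,\quad\Lambda_k=k\Delta\quad\text{for }L^k;\qquad
\varrho=\det\varphi_{xx},\quad\Lambda_k=\operatorname{int}(k\Delta)\quad\text{for }L^k\otimes K_M .
\]
Put $\sigma_k=e^{-k\varphi}\varrho^{-1}\det\varphi_{xx}$. For every real $\beta\in\Lambda_k$, the integral $N_\beta=\int_{\R^n}e^{\beta\cdot x}\sigma_k\,dx$ is finite. The monomials form an orthogonal basis of sections, so
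\begin{equation}\label{toricB}
\pi^ne^{k\varphi}\varrho\,B_k=\sum_{\alpha\in\Lambda_k\cap\mathbb Z^n}e^{\alpha\cdot x}/N_\alpha .
\end{equation}
The metric $h$ is real analytic by Lemma~\ref{lem:an}. For an invariant real analytic function $F$ on $M$ and $t\in\R^n$, define
\begin{equation}\label{trace}
\mathcal T_kF(t)=\int_{\R^n}(e^{k\varphi}\varrho F)(x+t)\,\sigma_k(x)\,dx
=\pi^{-n}\int_MF(e^{t/2}z)\,e^{k\psi_t}J_t\,dV .
\end{equation}
Here $\psi_t=\varphi(x+t)-\varphi(x)$ and $J_t=\varrho(x+t)/\varrho(x)$. These compare two metrics on $L$ and two volume forms on $M$, so they extend real analytically to $\R^n\times M$. Thus $\mathcal T_kF$ is real analytic.

\begin{lemma}[Injectivity]\label{lem:inj}
If $k\ge1$ and $\mathcal T_kF=0$, then $F=0$.
\end{lemma}
\begin{proof}
Let $\mathcal N$ be the space of the functions $f=e^{k\varphi}\varrho F$ with $\mathcal T_kF=0$. At a vertex $v$ of $\Delta$, with primitive inward facet normals $u_1,\dots,u_n$, write $x=\sum(\log y_i)u_i$. The $y_i$ are the squared moduli of the affine coordinates at $v$, and
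\[
f=e^{kv\cdot x}(y_1\cdots y_n)^{\epsilon}\tilde f(y),\qquad \partial_{u_i}=y_i\partial_{y_i}.
\]
Here $\tilde f$ is analytic on $[0,\infty)^n$, and $\epsilon=0$ for $L^k$, $\epsilon=1$ for $L^k\otimes K_M$. Hence $\mathcal N$ is stable under differential operators with constant coefficients. Moreover, applying $\prod_{0\le j<m}(\partial_{u_i}-kv\cdot u_i-\epsilon-j)$ makes $F$ vanish to order $m$ in $y_i$.

Suppose $\mathcal N\ne0$. Choose $0\ne f\in\mathcal N$ for which the set $I$ of facet normals $u$ with $\partial_uf\in\R f$ is maximal, and let $U$ be the span of $I$. There is a linear form $b$ on $U$ such that $f(x+u)=e^{b(u)}f(x)$ for $u\in U$.

By maximality, no product of operators $\partial_u-c$, with $u\notin I$ a facet normal and $c\in\R$, annihilates $f$. So we may assume that $F$ vanishes to arbitrarily high order along all toric divisors whose normals are not in $I$. Every $x\in U^\perp$ can be written as $-\sum c_iu_i$ at some vertex, with $c_i\ge0$, and then $|x|\le C\sum_{u_i\notin I}c_i$. So we may assume that $f$ decays on $U^\perp$ at any prescribed exponential rate.

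We have $|f|\le Ce^{kh_\Delta}\varrho$, and $\varrho\le Ce^{-c|x|}$ when $\epsilon=1$. Hence $b\le kh_\Delta-\epsilon c|\cdot|$ on $U$. As $h_\Delta|_U$ is the support function of the projection of $\Delta$ to $U^*$, the form $b$ is the restriction of some $\beta\in\Lambda_k$. Then $g=e^{-\beta\cdot x}f$ is a function on $\R^n/U$, which we may take exponentially decaying.

Let $\sigma$ be the push-forward to $\R^n/U$ of the finite positive measure $e^{\beta\cdot x}\sigma_kdx$. Then $\int g(x+t)\,d\sigma(x)=0$ for all $t$. The Fourier transform of $\sigma$ does not vanish near $0$, and that of $g$ is real analytic. So $g=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:toric}(a)]
Put $F_k=\pi^nB_k-P(\cdot,k)$, which is $O(k^{-\infty})$ in $C^\infty(M)$. Since $\psi_0=0$, \eqref{trace} shows that $\partial_t^\gamma\mathcal T_kF(0)$ is a polynomial in $k$, whose coefficients are integrals of derivatives of $F$ against fixed smooth densities. Hence $\partial_t^\gamma\mathcal T_kF_k(0)=O(k^{-\infty})$, and $\partial_t^\gamma\mathcal T_k(P(\cdot,k))(0)$ is a Laurent polynomial in $k$. By \eqref{toricB},
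\[
\partial_t^\gamma\mathcal T_k(\pi^nB_k)(0)=\sum_{\alpha\in\Lambda_k\cap\mathbb Z^n}\alpha^\gamma .
\]
The sum of a polynomial over the lattice points of $k\Delta$, or of its interior, is a polynomial in $k$ for $k\ge1$ \cite{BV}. So $\partial_t^\gamma\mathcal T_kF_k(0)$ is a rapidly decreasing Laurent polynomial, and it vanishes for every $k\ge1$. By analyticity $\mathcal T_kF_k=0$, and Lemma~\ref{lem:inj} gives $F_k=0$.

Put $q=e^\varphi$ and $R_k=\varrho\,q^k\sum_{j\le J}a_jk^{J-j}$. By \eqref{toricB}, each $R_k$, $k\ge1$, is a Laurent polynomial in $e^{x_1},\dots,e^{x_n}$. Since the sum in $R_k$ is monic of degree $J$ in $k$, taking finite differences gives
\begin{gather*}
\sum_{i=0}^{J+1}\binom{J+1}{i}(-q)^{J+1-i}R_{k+i}=0,\\
H_k:=\det(R_{k+i+l})_{0\le i,l\le J}=\pm(J!\,\varrho)^{J+1}q^{(J+1)(k+J)} .
\end{gather*}
As $H_1\ne0$, Cramer's rule for the recurrences with $k=1,\dots,J+1$ shows that $q$ is rational. Moreover $H_1q^{(J+1)m}=H_{1+m}$ is a Laurent polynomial for every $m\ge0$. By unique factorization, $q$ is a Laurent polynomial. Its exponents lie in $\Delta$, because $q\le Ce^{h_\Delta}$.
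\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:toric}(b)]
Let $\rho$ be an invariant defining function of $\Omega$, negative inside, and let $Z\in\partial\Omega$. If the line $\C Z$ were tangent to $\partial\Omega$, the radial function $s\mapsto\rho(sZ)$ would have zero gradient and positive Laplacian on $|s|=1$. It would then be positive for $|s|$ slightly less than $1$, contrary to completeness.

Hence $\Omega=\{\Phi<1\}$, where $\Phi$ is smooth away from $0$ and $\Phi(sZ)=|s|^2\Phi(Z)$. By strict pseudoconvexity, $\varphi(z)=\log\Phi(1,z)$ is the weight of a positive toric metric on $\mathcal O(1)\to\CP^n$. The disc bundle of the dual metric is the blow-up of $\Omega$ at $0$, and it has the same Bergman kernel form as $\Omega$.

The logarithmic coefficient of this kernel vanishes to infinite order if and only if $a_j^E=0$ for all $j\ge n+2$ \cite[Thm.~1.9]{EXX1}. Part (a), for the standard simplex, gives $\Phi=\sum c_i|Z_i|^2$. The $c_i$ are positive because $\Phi>0$ away from $0$.
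\end{proof}

\section{Inhomogeneous examples}\label{sec:ex}

For $n=1$, logarithmic flatness forces constant curvature \cite[Cor.~7.6]{PS}. For $n\ge2$, even the full sequence of coefficients does not characterize the round sphere. So Theorem~\ref{thm:LT} does depend on the underlying manifold.

\begin{proposition}[Manifolds with the coefficients of the sphere]
For each $n\ge2$ there are compact quasi-regular Sasakian manifolds of dimension $2n+1$ with $P\equiv(k+1)\cdots(k+n)$ which are not locally homogeneous.
\end{proposition}
\begin{proof}
Let $p_0,\dots,p_{n-1}$ be positive integers, not all equal, and each coprime to $q=\sum p_i$; for instance $(1,\dots,1,n)$. Put $b_i=p_i/q$, so that $\sum b_i=1$. The group $\C^*$ acts freely and properly on $(\C^2\setminus0)\times(\C^n\setminus0)$ by $s\cdot(Z,W_i)=(s^qZ,s^{-p_i}W_i)$. In the quotient, let $X$ be the compact hypersurface
\[
\sum_i|W_i|^2|Z|^{2b_i}=1,
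\]
with the transversal circle action $W\mapsto e^{\sqrt{-1}\theta}W$.

In the chart $Z=(1,z)$, $W=(1,w_1,\dots,w_{n-1})$, the transverse potential is $\varphi=\log\sum|w_i|^2A^{b_i}$, where $w_0=1$ and $A=1+|z|^2$. The other charts have the same form. Put $t_i=|w_i|^2A^{b_i}e^{-\varphi}$, $s=|z|^2/A$ and $\ell=\sum b_it_i$. The function $\varphi$ is plurisubharmonic, and its moment map is $(\ell s,t_1,\dots,t_{n-1})$. This gives $\det\varphi''=\ell A^{-1}e^{-n\varphi}>0$, so $X$ is Sasakian. It also shows that $\pi^{-n}dV$ pushes forward to $\ell\,ds\,dt$.

Put $j_0=k-j_1-\dots-j_{n-1}$ and $c=\sum b_ij_i$. For large $k$, the beta integrals give
\begin{align*}
\pi^{-n}\int|z^mw^j|^2e^{-k\varphi}dV&=\int s^m(1-s)^{c-m}\,\ell\prod_it_i^{j_i}\,ds\,dt\\
&=\frac1{(c+1)\binom cm}\cdot\frac{\prod_ij_i!}{(k+n)!}\sum_ib_i(j_i+1).
\end{align*}
The last sum equals $c+1$, because $\sum b_i=1$. So the integral is the reciprocal of the coefficient of $|z^mw^j|^2$ in $P_0(k)e^{k\varphi}$. Apply Lemma~\ref{lem:inv}, after rescaling $z$, with $H$ the full torus. It shows that $P-P_0$ has zero Taylor series at $0$. By analyticity $P=P_0$ on $X$.

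Finally, by the formula for $\det\varphi''$, the Ricci eigenvalues at the origin of the chart are $n+1/b_0$ and $n+1-b_i/b_0$, $i\ge1$. The largest is $n+1/b_0$. At the origin of the chart $W_i=1$ the largest is $n+1/b_i$. The $b_i$ are not all equal, so $X$ is not locally homogeneous.
\end{proof}

For $n=2$, these transverse metrics are locally among the radial metrics with constant scalar curvature and $a_3=0$ considered in \cite[\S3]{LMZ}.

\end{document}
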